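\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\stmt}[2]{\smallskip\noindent{\bf #1.}\ {\it #2}\smallskip}

\begin{document}

\title{Exact Threshold for Non-Locality in Product-Rule Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Reis, Moreira and Andrade [Phys. Rev. E {\bf 85}, 041112 (2012)] studied the product rule on the square lattice with the two competing bonds drawn at distance $r$ with probability $\sim r^{-\alpha}$. Their simulations suggested that the critical exponents drift from explosive to ordinary values over $1<\alpha<3$. Here we prove that the fully non-local regime extends exactly to $\alpha=2$. All models with $0\le\alpha\le2$ have the same thermodynamic limit, up to and including the critical density $p_c$ at which exponential decay of cluster sizes ends, so their bulk exponents do not depend on $\alpha$. No model with $\alpha>2$ has this limit. We also prove that $0<p_c<1$, which was known only numerically even for the original product rule. Finally, the Russo--Coniglio relation between pivotal bonds and the width of the transition holds for every $\alpha>2$, and fails for every $\alpha\le2$ unless an infinite cluster is present at $p_c$. In either case, the models with $\alpha\le2$ lie outside the universality class of ordinary percolation.
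\end{abstract}

\maketitle

Much of the usefulness of percolation comes from universality: the critical exponents ignore the microscopic details of how a lattice is filled \cite{Stauffer,Grimmett}. Rules that use distant information can escape this principle, and one would like to know how far the information must reach. For equilibrium spin systems with couplings $r^{-\alpha}$ in $d$ dimensions, the whole range $\alpha\le d$ reproduces, under broad conditions, the thermodynamics of $\alpha=0$ \cite{LongRange}. Those results concern a free energy, which irreversible growth processes do not have.

The best known non-local growth process is the product rule (PR) of Achlioptas, D'Souza and Spencer \cite{Achlioptas}, in which two vacant bonds compete and the one with the smaller product of cluster sizes wins. On the complete graph, Riordan and Warnke proved that its transition is continuous \cite{RWcont} and that the process converges until the susceptibility diverges \cite{RWsub}. On lattices, simulations point to a continuous transition with unusual exponents \cite{Lattice}, and place it at $p=0.5265632(4)$ in two dimensions \cite{Li}. We know of no proof that the lattice PR has a thermodynamic limit, or that it becomes critical before the lattice is full. The second property is not automatic, since other rules with a fixed number of choices postpone spanning to $p=1$ \cite{Cho}.

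To control the range of the competition, Reis, Moreira and Andrade \cite{Reis} drew the two bonds at Manhattan distance $r$ with probability $\sim r^{-\alpha}$. The fractal dimensions that they fitted for the spanning cluster, its backbone and its cutting bonds changed smoothly over $1<\alpha<3$. From the mean distance between the competitors, they argued that non-locality matters up to $\alpha=3$.

This Letter treats their model rigorously and finds a sharp threshold at $\alpha=2$. Up to that value, a bond competes against the global distribution of weights, which carries no trace of $\alpha$. We construct the resulting process, prove that it becomes critical at a density below one, and identify a scaling relation that separates it from ordinary percolation.

We work on an $L\times L$ square lattice with periodic boundaries. In each attempt a site $i$ is chosen uniformly, and a site $j\ne i$ with probability $r_{ij}^{-\alpha}/Z_L$. The normalization $Z_L$ grows like $L^{2-\alpha}$ for $\alpha<2$ and like $\ln L$ for $\alpha=2$. For $\alpha>2$ it tends from below to $4\zeta(\alpha-1)$. Each of the two sites proposes one of its four bonds at random. If both bonds are vacant, the one of smaller weight is occupied, with ties decided by a fair coin. The weight $w_e$ of a bond $e$ is the product of the sizes of the clusters at its two ends, even when these clusters coincide. The algorithm as stated in Ref.~\cite{Reis} lets two neighbors propose the same bond, which is then occupied, and we keep this convention.

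Let attempts occur at rate one per site. A vacant bond $e$ is then occupied at rate
\begin{equation}
\lambda_e=\sum_f J(e,f)\,g_{w_e}(f),\quad
J(e,f)=\sum_{\substack{i\in e,\,j\in f\\ i\ne j}}\frac{r_{ij}^{-\alpha}}{8Z_L}.
\label{rate}
\end{equation}
Here $g_w(f)$ is $1$ if $f$ is vacant with $w_f>w$, is $1/2$ if $f$ is vacant with $w_f=w$, and is $0$ otherwise. We will use
\begin{equation}
\sum_fJ(e,f)=1,\quad J(e,f)\le\frac1{2Z_L},\quad J(e,e)=\frac1{4Z_L}.
\label{J}
\end{equation}
Below, $\cl$ is the cluster of the origin, and $c,C$ are positive constants that may change from line to line.

\stmt{Theorem 1}{There are a density $p_c\in(0,1)$ and laws $\mu_p$, $0\le p\le p_c$, for bond configurations of $\Z^2$, with the following properties. For every $\alpha\in[0,2]$ and $p\le p_c$, the configuration with $\lfloor2pL^2\rfloor$ occupied bonds converges in law to $\mu_p$, in every fixed window, as $L\to\infty$. For $p<p_c$, $\mu_p(|\cl|\ge k)$ decays exponentially in $k$, whereas
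\begin{equation}
\mu_{p_c}(\diam\cl>r)\ge c\,r^{-8}\qquad(r\ge1).
\label{critical}
\end{equation}}

Every exponent defined from these laws is therefore constant on $0\le\alpha\le2$, whenever it exists. This covers $\gamma$ and $\nu$ below $p_c$ and the Fisher exponent $\tau$. It also covers the dimensions of the cluster, the backbone and the cutting bonds, measured at $p_c$ on crossings of a large window with $L\to\infty$ taken first. The next result shows that the interval cannot be enlarged.

\stmt{Theorem 2}{Let $e,e'$ be collinear bonds with a common site, and let $p(t)$ be the mean density of occupied bonds. As $t\to0$, uniformly in $\alpha\ge0$ and $L\ge7$,
\begin{gather}
\Prob(e,e'\text{ occupied at }t)/p(t)^2=\varrho_L+O(t),\nonumber\\
\varrho_L=\frac{9+8\cdot2^{-\alpha}+3\cdot3^{-\alpha}}{8Z_L}.
\label{rho}
\end{gather}}

The limit $\varrho_\infty$ is zero for $\alpha\le2$ and positive for $\alpha>2$, where it starts as $\frac{17}{48}(\alpha-2)$. Hence no model with $\alpha>2$ has the laws $\mu_p$ as its limit. For $\alpha\ne2$, the correction $\varrho_L-\varrho_\infty$ is of order $L^{-|\alpha-2|}$. It decays more slowly than $1/L$ precisely when $1<\alpha<3$. This suggests, without proving it, that the drift reported in Ref.~\cite{Reis} is a finite-size rounding of the threshold at $\alpha=2$.

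The same threshold appears at large scales. Let $\Pi_\ell(t)$ be the probability that a window of $\ell\times\ell$ sites is crossed from top to bottom. Call a vacant bond {\it pivotal} if there is no crossing and its occupation would create one, and let $N_\ell(t)$ be the mean number of such bonds. Ordinary percolation with unit rates obeys $\Pi_\ell'=N_\ell$ \cite{Russo}. With the critical scalings $\Pi_\ell'\sim\ell^{1/\nu}$ and $N_\ell\sim\ell^{d_{piv}}$, this is Coniglio's relation $d_{piv}=1/\nu$ \cite{Coniglio}, written for the vacant counterparts of the cutting bonds.

\stmt{Theorem 3}{For $\alpha>2$, all $2\le\ell\le L$ and all $t$,
\begin{equation}
\frac{N_\ell}{32\,\zeta(\alpha-1)}\le\Pi_\ell'\le N_\ell.
\label{short}
\end{equation}
In the limit process for $\alpha\le2$, at all densities below $p_c$,
\begin{equation}
\Pi_\ell'\le2\,\mu_{p_c}\big(|\cl|\ge\sqrt{\ell-1}\,\big)\,N_\ell.
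\label{long}
\end{equation}}

Thus $d_{piv}=1/\nu$ for every $\alpha>2$, including the range $2<\alpha<3$. For $\alpha\le2$, either $\mu_{p_c}$ has an infinite cluster or $\Pi_\ell'/N_\ell\to0$ as $\ell\to\infty$, uniformly up to $p_c$. Neither happens in ordinary planar percolation \cite{Grimmett}. If $\mu_{p_c}(|\cl|\ge k)\sim k^{2-\tau}$, Eq.~(\ref{long}) gives
\begin{equation}
1/\nu\le d_{piv}-(\tau-2)/2,
\end{equation}
which the ordinary values $1/\nu=d_{piv}=3/4$ and $\tau=187/91$ violate. The lower bound in Eq.~(\ref{short}) relies on our convention for coinciding proposals. Theorem 1 does not, since these have vanishing rate when $\alpha\le2$.

We now give the proofs, beginning with the construction of the limit. Attach to each bond a Poisson clock of rate one, and to each of its rings an independent label, uniform in $[0,1]$. The model is obtained by occupying a vacant bond whenever it rings with a label at most $\lambda_e$. Given numbers $F_t(w)\in[0,1]$, continuous in $t$, the {\it $F$-process} is defined in the same way with $F_t(w_e)$ in place of $\lambda_e$. We seek an $F$-process on $\Z^2$ that is self-consistent,
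\begin{equation}
F_t(w)=\E\,g_w(e).
\label{self}
\end{equation}
On a finite torus, Eq.~(\ref{self}) closes the master equation into a finite system of polynomial differential equations, whose solution we call $F^L$. The function $g_w(e)$ depends only on the bonds within distance $w+1$ of $e$. For each $w$, therefore, $F^L_t(w)$ is Lipschitz in $t$ uniformly in $L$. We fix a subsequence along which $F^L_t(w)\to F_t(w)$ for every $w$, uniformly on bounded time intervals.

We first bound the range of dependence by a disagreement argument of the kind used for particle systems \cite{Liggett}. From here until the proof of Theorem 2, distances are in the maximum norm, and $\Lambda_b=[-b,b]^2$. A cluster is understood to include its occupied bonds. An {\it $r$-chain} is a sequence of rings at increasing times in $[0,t]$ in which successive bonds are within distance $r$.

\stmt{Lemma 1}{Let two $F$-processes, each on a box, a torus or $\Z^2$ containing $\Lambda_b$, share their rings in $\Lambda_b$, and let $a<b$. Suppose that at time $t$ no cluster of the first process meeting $\Lambda_b$ has diameter above $r$, and that no $r$-chain in $\Lambda_b$ leads from $\partial\Lambda_b$ to $\Lambda_{a+r}$. Then each site of $\Lambda_a$ has the same cluster in both processes throughout $[0,t]$.}

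{\it Proof.} Initially, mark all sites outside $\Lambda_{b-1}$. Whenever a bond with a marked end rings, mark the clusters of both its ends in the first process. An unmarked site always has the same cluster in both processes. Indeed, a ring between unmarked sites leads to the same decision in both, and any other ring leaves the remaining unmarked clusters untouched. A site of $\Lambda_{b-1}$ can be marked only by a ring within distance $r$ that has a previously marked end. Tracing these rings backwards from a marked site of $\Lambda_a$ would produce a forbidden chain. $\square$

If $b-a\ge r^4$, such a chain has at least $m=\lceil r^3/2\rceil$ rings. Counting chains, its probability is at most
\begin{equation}
Cb\,(Cr^2t)^m/m!\le Cb\exp(-r)
\label{chain}
\end{equation}
once $r$ is large, depending on $t$.

Let $b=r^4$. Call $\Lambda_b$ {\it good} at time $t$ if the $F$-process on $\Lambda_{3b}$ has no cluster of diameter above $r$ meeting $\Lambda_{2b}$, and no $r$-chain in $\Lambda_{2b}$ leads from $\partial\Lambda_{2b}$ to $\Lambda_{b+r}$. This event involves only the rings in $\Lambda_{3b}$, and its probability is continuous in $t$ and $F$. By Lemma 1, on any larger torus a cluster of diameter above $r$ cannot meet a good box.

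Cover the torus by translates of $\Lambda_b$ on a grid with spacings between $b$ and $2b$. A cluster with $k$ sites and diameter above $r$ meets a connected family of at least $k/(2b+1)^2$ boxes, all of them bad. A given box lies in at most $C^n$ connected families of $n$ boxes, and each family contains $n/C$ boxes that depend on disjoint sets of rings. Hence there is an absolute constant $\epsilon_0>0$ such that $\Prob(\Lambda_b\text{ bad})<\epsilon_0$ implies
\begin{equation}
\Prob(|\cl|\ge k)\le C\exp(-ck)
\label{tail}
\end{equation}
on all large tori, with constants depending only on $r$. Let $t_c$ be the supremum of the times at which $\Prob(\Lambda_b\text{ bad})<\epsilon_0$ for some $r\ge2$. A box without rings is good, so $t_c>0$.

Fix $t<t_c$, and apply Lemma 1 and Eqs.~(\ref{chain}) and (\ref{tail}) in $\Lambda_n$, with $r=\lfloor n^{1/5}\rfloor$. For the $F$-processes on $\Lambda_n$ and on any larger torus, we obtain
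\begin{equation}
\Prob(\text{they differ in }\Lambda_{n/2}\text{ by time }t)\le C\exp(-n^{1/6}).
\label{local}
\end{equation}
By the Borel--Cantelli lemma, the processes on $\Lambda_n$ converge almost surely to an $F$-process on $\Z^2$. This is also the local limit of the torus processes, so it has the lattice symmetries and obeys Eq.~(\ref{tail}). By continuity, Eqs.~(\ref{tail}) and (\ref{local}) hold uniformly for the $F^L$-processes far along our subsequence. These have the same local limit, and Eq.~(\ref{self}) follows for $t<t_c$. The density $q$ of vacant bonds then satisfies $q'=-q^2/2$, so that $p(t)=t/(2+t)$. We define $\mu_{p(t)}$ as the law at time $t$, and set $p_c=p(t_c)$.

Next we show that every $\alpha\in[0,2]$ leads to this process. Fix $T<t_c$, and run the $F$-process and the actual model on the same torus with the same rings. In the $F$-process, let
\[
\Delta_e=\Big|\sum_fJ(e,f)g_{w_e}(f)-F_t(w_e)\Big|.
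\]
For fixed $w$, Eqs.~(\ref{self}) and (\ref{local}) show that $\E g_w(f)\to F_t(w)$ as $L\to\infty$. Equation~(\ref{local}) also shows that the covariance of $g_w(f)$ and $g_w(f')$ decays with their distance, uniformly in $L$. Since $Z_L\to\infty$, Eq.~(\ref{J}) implies that $\sum_fJ(e,f)g_w(f)\to F_t(w)$ in mean square. This is the only use of the condition $\alpha\le2$. Large values of $w_e$ are controlled by Eq.~(\ref{tail}), and so $\epsilon_L=\sup_{t\le T}\E\Delta_e\to0$.

Now start with no marked sites. When a bond rings, mark the $F$-process clusters at both its ends if one end is already marked, or if the two processes decide differently. As before, unmarked sites have the same cluster in both. By Eq.~(\ref{rate}), a bond $e$ triggers such an event at a rate $\rho_e\le1$ that satisfies
\[
\rho_e\le I_e+\sum_fJ(e,f)I_f+\Delta_e,
\]
where $I_f$ indicates that $f$ has a marked end. Let $x(t)$ be $\epsilon_L$ plus the mean density of marked sites, so that $\E\rho_e\le4x$. If $S_e$ is the total size of the clusters at the ends of $e$, then for every $K>0$,
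\[
x'\le2\,\E[S_e\rho_e]\le8Kx+2\,\E[S_e;\,S_e>K].
\]
Taking $K=C\ln(4/x)$ and using Eq.~(\ref{tail}) gives $x'\le Cx\ln(4/x)$. Integration yields
\begin{equation}
x(T)\le4\,(\epsilon_L/4)^{\exp(-CT)}\longrightarrow0.
\end{equation}

The model thus converges locally to the $F$-process at all $t<t_c$. By Eq.~(\ref{local}), its density converges in probability to $p(t)$. The configuration at time $t$ and the one with $\lfloor2p(t)L^2\rfloor$ bonds differ in $o(L^2)$ bonds on average. By translation invariance, they agree in a fixed window with probability tending to one. Likewise, the configurations at densities $p_c-\epsilon$ and $p_c$ differ in a fixed window with probability $O(\epsilon)$. Convergence therefore extends to $p_c$, with $\mu_{p_c}$ the law of the union of all earlier configurations.

Suppose that $t_c<\infty$. By continuity, $\Prob(\Lambda_b\text{ bad})\ge\epsilon_0$ at $t_c$ for every $r$. For $t<t_c$, we compare the processes on $\Z^2$ and on $\Lambda_{3b}$ by Lemma 1. With Eq.~(\ref{chain}), this gives for large $r$
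\[
\Prob(\Lambda_b\text{ bad})\le Cr^8\,\Prob(\diam\cl>r)+Cr^4\exp(-r).
\]
Letting $t\uparrow t_c$ proves Eq.~(\ref{critical}).

The remaining part of Theorem 1, $t_c<\infty$, is the most delicate. Bonds next to the largest clusters have arbitrarily small rates, so these clusters could act as walls that confine all others. We will show that a confined cluster has too many contacts for this to last. Light contacts make it grow quickly. Heavy contacts compete with each other, and each success carries the vacant bonds of the cluster into a larger one, where they raise the rates of lighter bonds.

Assume that $t_c=\infty$, so that Eq.~(\ref{tail}) holds at every time. We discard rings with labels above $q$, divide the other labels by $q$, and use $\int q\,dt$ as the new time. Clocks again have rate one and uniform labels. Now $q(t)=\exp(-t/2)$, and a vacant bond of weight $w$ has rate
\[
h_t(w)=\Prob(W>w)+\tfrac12\Prob(W=w),
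\]
where $W$ is the weight of a bond conditioned to be vacant. If a random variable $0\le v\le B$ vanishes when $e$ is occupied, then
\begin{equation}
\E[v\,h_t(w_e)]\ge\frac{(\E v)^2}{2Bq}.
\label{compete}
\end{equation}
To see this, put $\sigma_w=\E[v;w_e=w]$. Then $Bq\,h_t(w)\ge\sum_{w'>w}\sigma_{w'}+\sigma_w/2$. Multiplying by $\sigma_w$ and summing gives Eq.~(\ref{compete}).

We need two facts about late times. First, $x=\Prob(W>M)$ tends to one for every $M$. Bonds heavier than $M$ are occupied at total rate $qx^2/2$, and weights never decrease, so $x'\ge x(1-x)/2$. Moreover, $x$ cannot vanish forever, since all clusters would then have at most $M$ sites, forcing $q\ge c/M$.

Second, call a vacant bond {\it internal} if both its ends lie in one cluster $\cl_e$. Then
\begin{equation}
c_0=\liminf_{t\to\infty}\Prob(e\text{ internal})/q>0.
\label{internal}
\end{equation}
For a plaquette $P$ containing $e$, let $qx_i$ be the probability that $e$ is vacant and at most $i$ other bonds of $P$ are vacant. Fix $i\in\{1,2,3\}$. For a vacant bond $f$, let $v\le6$ count the pairs $(e,P)$ in which $e$ is vacant and $f$ is one of exactly $i$ other vacant bonds of $P$. There are two pairs per bond, so $\E v\ge2q(x_i-x_{i-1})$, and Eq.~(\ref{compete}) gives
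\[
x_{i-1}'\ge-\tfrac12x_{i-1}+\tfrac16(x_i-x_{i-1})^2.
\]
Since $x_3=1$, the functions $x_2$, $x_1$ and $x_0$ in turn have positive lower limits. This proves Eq.~(\ref{internal}).

Set $\eta=10^{-5}$, and let $k_0$ be large, depending only on $c_0$. Choose $t_1$ so that, at all later times, $h_t(k_0^2)\ge1/2$ and $\Prob(e\text{ internal},|\cl_e|\ge k_0)\ge c_0q/2$. Put $t_0=t_1+4$ and $q_0=q(t_0)$. For $t\in[t_0,t_0+1]$ and bounded non-decreasing $\phi\ge0$, define
\[
y_t[\phi]=q_0^{-1}\exp(t-t_0)\,\E[\phi(|\cl_e|);\,e\text{ internal}].
\]
We write $y_t(s)$ when $\phi$ is the indicator of $[s,\infty)$. Internal bonds are occupied at rate at most one, a loss that the exponential factor offsets. Hence
\begin{equation}
\frac{dy_t[\phi]}{dt}\ge\frac1{q_0}\E\Big[\sum_fh_t(w_f)\,D_f\phi;\ e\text{ internal}\Big]\ge0,
\label{flux}
\end{equation}
where $f$ runs over the bonds joining $\cl_e$ to other clusters, and $D_f\phi$ is the increase of $\phi(|\cl_e|)$ when $f$ is occupied. The definitions also give
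\begin{equation}
y_t[\phi]\le3\sup\phi,\qquad h_t(w)\ge y_t(s)/6\ \text{ for }w\le s^2.
\label{ybounds}
\end{equation}

Given a set $G$ of bonds and an integer $R$, call a face of the lattice a {\it defect} if a dual path leads from it to distance $R$ without crossing $G$. A {\it $(k,R)$-net} at time $t$ is a random set $G$, determined by the rings up to $t$, with two properties:

(i) Every vacant bond of $G$ has weight above $k^2$.

(ii) Given the rings up to $t_1$, any $m$ faces at mutual distances above $2R$ are all defects with probability at most $k^{-3m}$.

A net remains a net at later times. We say that {\it scale $k$ is reached} at time $t$ if $y_t(k)\ge k^{-\eta}$ and there is a $(k,R)$-net with $R\le k^{0.02}$.

Scale $k_0$ is reached at $t_0$. Indeed, $y_{t_0}(k_0)\ge c_0/2$. Let $G$ consist of the bonds that ring during $(t_1,t_0]$ with a label at most $1/2$. Property (i) follows from the choice of $t_1$. Bonds are missing from $G$ independently with probability $\exp(-2)$, so a face is a defect with probability at most $4\cdot3^{R-1}\exp(-2R)$. This gives (ii) for $R=\lfloor k_0^{0.02}\rfloor$.

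In the next two lemmas, scale $k\ge k_0$ is reached at time $t$, $\delta=k^{-\eta}$, and $t+2\delta\le t_0+1$.

\stmt{Lemma 2}{The inequality $y_{t+\delta}(k')\ge k'^{-\eta}$ holds for $k'=k^{1.02}$ or for $k'=k^{10000}$.}

{\it Proof.} Write $k_+=k^{1.02}$ and $u=k^{-0.1}$, and suppose that both inequalities fail. During $[t,t+\delta]$, the largest integer $j$ with $y(2^jk)\ge u$ is non-decreasing and lies between $0$ and $10^4\log_2k$. So there are $s\ge k$ and a time interval $I$, of length at least $k^{-2\eta}$, on which
\[
y(s)\ge u>y(2s).
\]
Call a cluster {\it medium} if its size is at least $k$ and less than $\min(k_+,2s)$. On $I$ we have $y(k)-y(\min(k_+,2s))\ge k^{-\eta}/2$. Thus $e$ is an internal bond of a medium cluster with probability at least $q_0k^{-\eta}/6$. By (ii), the probability that $e$ is vacant at $t_1$ and has a defect within distance $k_++1$ is at most $Cq_0k_+^2k^{-3}$, which is negligible in comparison.

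The outer boundary of a medium cluster is a dual circuit of diameter at least $\sqrt k$. If it contains no defect, it crosses at least $\lfloor\sqrt k/R\rfloor$ bonds of $G$. By (i), each of them leads to another cluster with more than $k^2/k_+=k^{0.98}$ sites. Call any bond from a medium cluster to such a cluster a {\it contact}. A contact is light if its weight is at most $s^2$, and heavy otherwise. Let $q_0X_1$ and $q_0X_2$ be the expected numbers of light and heavy contacts of $\cl_e$, counted on the event that $e$ is internal and $\cl_e$ is medium. We have shown that
\begin{equation}
X_1+X_2\ge c\,k^{0.48-\eta}\quad\text{on }I.
\label{many}
\end{equation}

A light contact has rate at least $u/6$. Its occupation increases $\phi=\min(|\cl_e|,2k_+)$ by at least $k^{0.98}$. Equations~(\ref{flux}) and (\ref{ybounds}) therefore give
\[
\int_IX_1\,dt\le\frac{36k_+}{u\,k^{0.98}}=36\,k^{0.14}.
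\]
A heavy contact joins two clusters whose sizes have a product above $s^2$, and hence a sum above $2s$. For a bond $f$, let $v$ count the internal bonds of those medium clusters for which $f$ is a heavy contact. Then $v\le4k_+$, and $\E v=q_0X_2$ by lattice symmetry. Equations~(\ref{flux}) and (\ref{compete}) give
\[
\frac{dy_t(2s)}{dt}\ge\frac{\E[v\,h_t(w_f)]}{q_0}\ge\frac{X_2^2}{8k_+}.
\]
Since $y(2s)<u$ on $I$, we get $\int_IX_2^2\,dt\le8k^{0.92}$. By the Cauchy--Schwarz inequality, the average of $X_1+X_2$ over $I$ is at most $36k^{0.14+2\eta}+3k^{0.46+\eta}$. This contradicts Eq.~(\ref{many}). $\square$

The net must now be renewed. We use the idea that a sparse sprinkling of bonds glues large clusters together, due to Benjamini, H\"aggstr\"om and Schramm and developed by Benjamini and Tassion \cite{Sprinkling}.

\stmt{Lemma 3}{The scale $k'$ given by Lemma 2 is reached at time $t+2\delta$.}

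{\it Proof.} Put $t'=t+\delta$ and $\kappa=k'^{-\eta}/6$. Let $G'$ consist of the bonds occupied at $t'$ and those that ring during $(t',t'+\delta]$ with a label at most $\kappa$. By Eq.~(\ref{ybounds}), $G'$ satisfies (i) for $k'$. Take $R'=\lfloor k^{0.0204}\rfloor$ if $k'=k^{1.02}$, and $R'=\lfloor k^{1/3}\rfloor$ otherwise. Let $n=\lfloor R'/(3R)\rfloor-1$. In both cases,
\[
R'\le k'^{\,0.02},\qquad4R'^2\le k,\qquad n(\kappa\delta)^2\ge k^{0.0003}.
\]

Around a face $x$, consider the $n$ shells of faces at distances $3R,6R,\dots,3nR$. Let $A_x$ be the event that at least half of the shells contain a defect of $(G,R)$. By (ii), for $m$ faces at mutual distances above $2R'$, the events $A_x$ all occur with conditional probability at most $\epsilon_1^m$, where
\[
\epsilon_1=2^n(8R'k^{-3})^{n/2}.
\]
Now condition on the rings up to $t'$, and suppose that $A_x$ fails. By planar duality, each shell without defects is surrounded, within distance $R$, by a circuit of $G$. We obtain at least $n/2$ disjoint circuits around $x$, all within distance $R'$.

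Let $z$ be a face at distance $R'$ from $x$, and consider dual paths from $x$ to $z$ that stay within distance $R'$ of $x$ and cross only bonds vacant at $t'$. Fix one such path $P_0$, if there is any. Call a site {\it large} if its cluster at $t'$ has more than $k$ sites. For any other such path $P$, the symmetric difference of $P$ and $P_0$ bounds a union of clusters with at most $4R'^2\le k$ sites in total. This union contains no large site. Therefore a lattice path between large sites crosses $P$ and $P_0$ with the same parity.

Each of our circuits crosses $P_0$ an odd number of times. By (i), every vacant bond of $G$ has a large end, so the circuit contains large sites. Cut it into arcs at these sites, and choose an arc that crosses $P_0$ an odd number of times. Only the first and last bonds of this arc can be vacant. The whole arc thus belongs to $G'$ with probability at least $(\kappa\delta/2)^2$, and in that case every path $P$ crosses $G'$. These events are independent for different circuits. Summing over $z$, we find that $x$ is a defect of $(G',R')$ with conditional probability at most
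\[
\epsilon_2=8R'\exp[-n(\kappa\delta)^2/8].
\]
For faces at mutual distances above $2R'$, these defect events involve disjoint sets of new rings. Hence $m$ such faces are all defects with probability at most $(\epsilon_1+\epsilon_2)^m$, given the rings up to $t_1$. Both $\epsilon_1$ and $\epsilon_2$ decay faster than any power of $k$, which proves (ii) for $k'$. $\square$

Iterating the two lemmas, we reach a deterministic sequence of scales with $k_{j+1}\ge k_j^{1.02}$. The total time needed is $2\sum_jk_j^{-\eta}$, which is less than one for large $k_0$. At time $t_0+1$ we thus have $\Prob(|\cl|\ge k_j)\ge q_0k_j^{-\eta}/3$ for every $j$, contradicting Eq.~(\ref{tail}). Hence $t_c<\infty$ and $p_c=t_c/(2+t_c)<1$, which completes the proof of Theorem 1.

For Theorem 2 we return to the original time and to Manhattan distances. On the empty lattice every rate is $1/2$. If only $e'$ is occupied, the six bonds touching it, among them $e$, have weight $2$, and all other vacant bonds have weight $1$. Then $\lambda_e$ is half the sum of $J(e,f)$ over these six bonds. Of the $24$ pairs $(i,j)$ with $i\in e$ and $j\in f$, the numbers at distances $0,1,2,3$ are $4,9,8,3$. Hence $\lambda_e=\varrho_L/2$.

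In either configuration, the term $f$ of Eq.~(\ref{rate}) can change only if one of a bounded number of further bonds rings, namely those touching $e$, $e'$ or $f$. This has probability $O(t)$, independently of the clock of $e'$. Since $\sum_fJ(e,f)=1$, we obtain $p(t)=t/2+O(t^2)$ and
\[
\frac d{dt}\Prob(e,e'\text{ occupied})=2\cdot\frac t2\cdot\frac{\varrho_L}2+O(t^2),
\]
with absolute constants in the error terms. Integration gives Eq.~(\ref{rho}).

For Theorem 3, note that $\Pi_\ell'$ is the mean total rate of the pivotal bonds. Equations~(\ref{rate}) and (\ref{J}) give $1/(8Z_L)\le\lambda_e\le1$, which proves Eq.~(\ref{short}). The clusters at the ends of a pivotal bond together contain at least $\ell$ sites, so its weight is at least $\ell-1$. In the limit process its rate is therefore at most
\[
F_t(\ell-1)\le\Prob(w_f\ge\ell-1)\le2\,\Prob\big(|\cl|\ge\sqrt{\ell-1}\,\big).
\]
The last probability increases with time, and Eq.~(\ref{long}) follows.

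For $\alpha<2$, this slowing down persists when the window is the whole lattice. Suppose that a fraction $\rho$ of the sites lie in clusters of size at least $\sqrt{L-1}$. Then at most $4\rho L^2$ bonds can lose to a pivotal bond $e$. Summing $r^{-\alpha}/Z_L$ over the $8\rho L^2$ sites nearest to an end of $e$ gives $\lambda_e\le C\rho^{1-\alpha/2}$.

In summary, the distance-dependent product rule has the same thermodynamic limit as the original product rule, up to and including a critical density $p_c\in(0,1)$, if and only if $\alpha\le2$. This excludes any variation of the bulk exponents over half of the crossover interval of Ref.~\cite{Reis}, and the common critical behavior is not that of ordinary percolation. Several questions remain open. We have not treated $p>p_c$, nor proved that the transition is continuous or that $p_c$ equals the spanning threshold. Identifying bulk exponents with those measured when the whole lattice first spans requires the usual finite-size scaling hypothesis. For $\alpha>2$ we have established the Russo--Coniglio relation, and we conjecture that all exponents there take their ordinary values.

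\begin{thebibliography}{00}

\bibitem{Stauffer}
D. Stauffer and A. Aharony, {\it Introduction to Percolation Theory} (Taylor \& Francis, London, 1992).

\bibitem{Grimmett}
G. Grimmett, {\it Percolation}, 2nd ed. (Springer, Berlin, 1999).

\bibitem{LongRange}
S. A. Cannas and F. A. Tamarit, arXiv:cond-mat/9607210; T. Mori, arXiv:1004.3622.

\bibitem{Achlioptas}
D. Achlioptas, R. M. D'Souza, and J. Spencer, Science {\bf 323}, 1453 (2009).

\bibitem{RWcont}
O. Riordan and L. Warnke, Science {\bf 333}, 322 (2011); Ann. Appl. Probab. {\bf 22}, 1450 (2012).

\bibitem{RWsub}
O. Riordan and L. Warnke, {\it The evolution of subcritical Achlioptas processes}, arXiv:1204.5068.

\bibitem{Lattice}
R. M. Ziff, Phys. Rev. Lett. {\bf 103}, 045701 (2009); Phys. Rev. E {\bf 82}, 051105 (2010); F. Radicchi and S. Fortunato, Phys. Rev. E {\bf 81}, 036110 (2010); J. S. Andrade {\it et al.}, Phys. Rev. E {\bf 83}, 031133 (2011); P. Grassberger {\it et al.}, Phys. Rev. Lett. {\bf 106}, 225701 (2011).

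\bibitem{Li}
M. Li, J. Wang, and Y. Deng, {\it Explosive percolation in finite dimensions}, arXiv:2407.10492.

\bibitem{Cho}
Y. S. Cho, S. Hwang, H. J. Herrmann, and B. Kahng, Science {\bf 339}, 1185 (2013).

\bibitem{Reis}
S. D. S. Reis, A. A. Moreira, and J. S. Andrade Jr., Phys. Rev. E {\bf 85}, 041112 (2012); arXiv:1112.0557.

\bibitem{Russo}
L. Russo, Z. Wahrsch. Verw. Gebiete {\bf 56}, 229 (1981).

\bibitem{Coniglio}
A. Coniglio, J. Phys. A {\bf 15}, 3829 (1982).

\bibitem{Liggett}
T. M. Liggett, {\it Interacting Particle Systems} (Springer, New York, 1985).

\bibitem{Sprinkling}
I. Benjamini, O. H\"aggstr\"om, and O. Schramm, J. Math. Phys. {\bf 41}, 1294 (2000); I. Benjamini and V. Tassion, {\it Homogenization via sprinkling}, arXiv:1505.06069.

\end{thebibliography}
\end{document}
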